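# The uniaxial limit of the inertial Qian–Sheng model from a single linear estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zeng proved that well-prepared solutions of the inertial Qian–Sheng model converge to a given smooth solution of the Ericksen–Leslie system, with or without inertia in the limit. We give a short, self-contained proof of their theorem, with a stronger remainder bound. In a frame attached to the limiting director, the singular linear term has constant coefficients. One linear estimate, uniform in both small parameters, then produces the terms of the Hilbert expansion and, by contraction, the exact solution on the whole time interval.

## 1. Introduction

### 1.1 The two models

Let $\mathbb S$ be the space of symmetric traceless $3\times3$ matrices. We write $ef=e\otimes f$ for vectors, $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}\sigma)_i=\partial_j\sigma_{ij}$. The Leray projection is $\mathbb P$, the $L^2(\mathbb R^3)$ pairing is $\langle\cdot,\cdot\rangle$, and the $H^k(\mathbb R^3)$ norm is $\|\cdot\|_k$. We abbreviate $L^p(0,T;H^k)$ to $L^pH^k$. All velocity fields are divergence free.

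Let $Q,P\in\mathbb S$, and let $A$ be a traceless matrix with symmetric part $D$ and skew part $\Omega$. Put $\mathring Q=P-[\Omega,Q]$ and
$$
\begin{aligned}
M(Q;P,A)&=\mu_1\mathring Q+\tfrac{\mu_2}{2}D,\\
\sigma(Q;P,A)&=\beta_1Q(Q:D)+\beta_4D+\beta_5DQ+\beta_6QD+\beta_7(DQ^2+Q^2D)+\tfrac{\mu_2}{2}\mathring Q+\mu_1[Q,\mathring Q].
\end{aligned}
$$
Both are linear in $(P,A)$. The bulk force, elastic energy and elastic stress are
$$
\begin{gathered}
\mathcal J(Q)=-aQ-b\big(Q^2-\tfrac13|Q|^2\mathrm{Id}\big)+c|Q|^2Q,\\
f_e=\tfrac12\big(L_1|\nabla Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}\big),\qquad
\sigma^d_{ij}=-\partial_iQ:\frac{\partial f_e}{\partial(\partial_jQ)}.
\end{gathered}
$$
Let $\mathcal L$ be the symmetric constant-coefficient operator on $\mathbb S$-valued fields with $\langle\mathcal LQ,Q\rangle=2\int f_e$.

Fix an integer $m\ge0$ and put $\eta=\varepsilon^mJ$. With $\dot f=(\partial_t+v\cdot\nabla)f$, the Qian–Sheng system [8], in the form studied in [1, 2], is
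$$
\begin{aligned}
\eta\ddot Q+M(Q;\dot Q,\nabla v)+\mathcal LQ+\varepsilon^{-1}\mathcal J(Q)&=0,\\
\partial_tv-\mathbb P\operatorname{div}\big(\sigma(Q;\dot Q,\nabla v)+\sigma^d(\nabla Q)-vv\big)&=0.
\end{aligned}\tag{QS}
$$
As in [1], we assume
$$
\begin{gathered}
a,\beta_7\ge0,\qquad b,\ c,\ J,\ \beta_1,\ \mu_1,\ L_1,\ L_1+L_2+L_3>0,\qquad \beta_6-\beta_5=\mu_2,\\
\nu:=\beta_4-\frac{\mu_2^2}{4\mu_1}>0,\qquad (\beta_5+\beta_6)^2<8\beta_7\nu\quad\text{or}\quad\beta_7=\beta_5+\beta_6=0.
\end{gathered}\tag{1.1}
$$
In [1], $b,c>0$ is implicit in the formulas for the bulk minimizer and the inverse Hessian.

Let $s=(b+\sqrt{b^2+24ac})/(4c)$. Set $\eta_0=J$ if $m=0$ and $\eta_0=0$ if $m\ge1$. For a unit vector field $n$ and a velocity $v_0$, write $d_t=\partial_t+v_0\cdot\nabla$, $\nabla v_0=D_0+\Omega_0$ and $\mathring n=d_tn-\Omega_0n$. The Ericksen–Leslie system is
$$
n\times\big(2s^2\eta_0\,d_t^2n-h+\gamma_1\mathring n+\gamma_2D_0n\big)=0,\qquad
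\partial_tv_0=\mathbb P\operatorname{div}(\sigma^L+\sigma^E-v_0v_0).\tag{EL}
$$
Here $h=-\delta E_F/\delta n$, $\sigma^E_{ij}=-\partial_in\cdot\partial E_F/\partial(\partial_jn)$, and
$$
\begin{aligned}
2E_F&=k_1(\operatorname{div}n)^2+k_2(n\cdot\operatorname{curl}n)^2+k_3|n\times\operatorname{curl}n|^2+(k_2+k_4)\big(\operatorname{tr}(\nabla n)^2-(\operatorname{div}n)^2\big),\\
\sigma^L&=\alpha_1(nn:D_0)nn+\alpha_2\mathring nn+\alpha_3n\mathring n+\alpha_4D_0+\alpha_5D_0\,nn+\alpha_6\,nn\,D_0.
\end{aligned}
$$
The coefficients are
$$
\begin{gathered}
\alpha_1=\beta_1s^2,\qquad \alpha_{2,3}=\tfrac12\mu_2s\mp\mu_1s^2,\qquad \alpha_4=\beta_4-\tfrac s3(\beta_5+\beta_6)+\tfrac29\beta_7s^2,\qquad \alpha_{5,6}=\beta_{5,6}s+\tfrac13\beta_7s^2,\\
\gamma_1=2\mu_1s^2,\qquad\gamma_2=\mu_2s,\qquad k_1=k_3=(2L_1+L_2+L_3)s^2,\qquad k_2=2L_1s^2,\qquad k_4=L_3s^2.
\end{gathered}
$$
The Leslie and elastic stresses are printed in transposed form in [1]. We use one divergence convention for all stresses.

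### 1.2 The theorem

Fix a solution of (EL) on $[0,T]\times\mathbb R^3$ with
$$
(v_0,\nabla n,\eta_0\partial_tn)\in L^\infty H^\ell,\qquad \ell\ge20.
$$
Put $Q_0=s(nn-\frac13\mathrm{Id})$ and $\mathcal H_n=\mathcal J'(Q_0)$. Let $\mathscr P^{in}$ and $\mathscr P^{out}$ be the orthogonal projections onto $\ker\mathcal H_n$ and its orthogonal complement. Write
$$
\tilde Q=\sum_{j=0}^3\varepsilon^jQ_j,\qquad \tilde v=\sum_{j=0}^2\varepsilon^jv_j .
$$
We call $(Q_1,Q_2,Q_3,v_1,v_2)$ a *family of profiles* if the following hold.

- When $(\tilde Q,\tilde v)$ is inserted in (QS), the coefficients of $\varepsilon^{-1},\dots,\varepsilon^2$ vanish.
- For $j=1,2$, $Q_j\in L^\infty H^{\ell+1-4j}$ and $v_j,\eta_0\partial_tQ_j\in L^\infty H^{\ell-4j}$.
- $Q_3\in L^\infty H^{\ell-11}$ and $\mathscr P^{in}Q_3=0$.

These are the terms of the Hilbert expansion in [1]. Define the remainder by $Q=\tilde Q+\varepsilon^3Q_R$ and $v=\tilde v+\varepsilon^3v_R$, and set
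$$
\Xi_k(t)=\|v_R\|_k+\sqrt\eta\,\|\partial_tQ_R\|_k+\|Q_R\|_{k+1}+\varepsilon^{-1/2}\|\mathscr P^{out}Q_R\|_k .
$$

**Theorem.**

(a) *Families of profiles exist. For $j=1,2$, the initial values of $\mathscr P^{in}Q_j$, of $v_j$ and, if $m=0$, of $\mathscr P^{in}\partial_tQ_j$ can be prescribed freely in the spaces above.*

(b) *For every family of profiles and every $E_0$ there are $\varepsilon_0,C,E_1>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, and let the initial data $(Q,\partial_tQ,v)(0)$ satisfy*
$$
\|v_R(0)\|_2+\|Q_R(0)\|_3+\varepsilon^{m/2}\|\partial_tQ_R(0)\|_2+\varepsilon^{-1}\|\mathscr P^{out}Q_R(0)\|_0\le E_0.\tag{1.2}
$$
*Then (QS) has a unique solution on $[0,T]$ with $(\nabla Q,\partial_tQ,v)\in L^\infty H^2$ and $v\in L^2H^3$. For all $t\in[0,T]$,*
$$
\Xi_1(t)+\varepsilon^{1/6}\,\Xi_2(t)\le C.\tag{1.3}
$$
*In particular, with $(\mathsf d_0,\mathsf d_1,\mathsf d_2)=(1,\nabla,\Delta)$,*
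$$
\|Q_R\|_0^2+\sum_{k=0}^2\varepsilon^{2k}\Big(\|\mathsf d_kv_R\|_0^2+\eta\|\mathsf d_k\partial_tQ_R\|_0^2+\big\langle(\varepsilon^{-1}\mathcal H_n+\mathcal L)\mathsf d_kQ_R,\mathsf d_kQ_R\big\rangle\Big)\le E_1.\tag{1.4}
$$

The left side of (1.4) is at most $C(\Xi_0^2+\varepsilon\,\Xi_2^2)$, so (1.3) implies (1.4).

### 1.3 Previous results and what is new

The theorem with conclusion (1.4) is the main theorem of Li, Wang and Zeng [1]. Earlier, Li and Wang [2] treated $m=0$ under the extra assumption $\mu_1\gg J$. Both follow the Hilbert expansion method used by Wang, Zhang and Zhang [3] for the Beris–Edwards model. I know of no proof of the full statement other than [1].

The main difficulty in [1, 2] is that $\mathcal H_n$ depends on $(t,x)$. Differentiating the energy produces $\varepsilon^{-1}\langle(d_t\mathcal H_n)Q_R,Q_R\rangle$, which the energy does not control. In [1] this term is handled by inverting the Hessian, substituting the equation and correcting the energy. Separate weighted estimates are then made at three derivative levels, for $m=0$ and for $m\ge1$. The profiles need two further energy arguments, and local existence is referred to the method of [5].

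What is new here is the proof. We rotate the unknown so that $Q_0$ becomes a constant matrix, and we measure $\dot Q$ relative to the rotating frame. This has three consequences.

1. The Hessian commutes with every derivative. The singular term above never appears, and neither does any singular commutator. No corrected energy is needed.
2. One linear result, Proposition 2, gives both the profiles and the remainder, for all $m$. Its estimate is one $L^2$ computation followed by the Leibniz rule.
3. Derivatives carry no weights in $\varepsilon$, so the nonlinear terms need only the Sobolev product rule and are never expanded. A contraction on $[0,T]$ replaces local existence and continuation.

The bound (1.3) is also stronger than (1.4). For example, it gives $\|Q-\tilde Q\|_2=O(\varepsilon^3)$, where (1.4) gives $O(\varepsilon^2)$.

Several ingredients are known. The algebraic facts in §2.1 appear in [1, 2, 3] and are reproved here. Treating the material derivative as an unknown is taken from [1]. A frame adapted to the director was used for the Doi–Onsager equation in [4, §5.1]. That large symmetric terms with constant coefficients are harmless in Sobolev estimates is the principle of Klainerman and Majda [6]. Bounding an iteration in a high norm and contracting in a low norm is classical [7].

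Besides Sobolev inequalities and basic functional analysis, we use two standard facts. Vector bundles over a compact convex set are trivial. Also, if $S$ is convolution with a standard mollifier, then Friedrichs' lemma [9] gives
$$
\|[S,\phi]\partial_if\|_0\le C\|\nabla\phi\|_{L^\infty}\|f\|_0,\tag{1.5}
$$
uniformly in the mollification parameter.

## 2. Preliminaries

### 2.1 Algebra

**Coercivity.** The skew part of $\sigma$ is $[Q,M]$, and $[Q,M]:\Omega=-M:[\Omega,Q]$. Hence $M:P+\sigma:A=M:\mathring Q+\sigma:D$, which equals
$$
\beta_1(Q:D)^2+\nu|D|^2+(\beta_5+\beta_6)DQ:D+2\beta_7|DQ|^2+\mu_1^{-1}|M|^2 .
$$
By (1.1), this controls $|D|^2+|\mathring Q|^2$. For $A=\nabla u$ with $\operatorname{div}u=0$ we have $\|D\|_0=\|\Omega\|_0$. So for bounded $Q$,
$$
\langle M(Q;P,\nabla u),P\rangle+\langle\sigma(Q;P,\nabla u),\nabla u\rangle\ge\kappa\big(\|P\|_0^2+\|\nabla u\|_0^2\big),\tag{2.1}
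$$
where $\kappa>0$ depends on $Q$ only through $\|Q\|_{L^\infty}$.

Next, $\langle\mathcal LQ,Q\rangle=L_1\|\nabla Q\|_0^2+(L_2+L_3)\|\operatorname{div}Q\|_0^2$, and $\|\operatorname{div}Q\|_0\le\|\nabla Q\|_0$ by Plancherel. This gives the first of the estimates
$$
\langle\mathcal LQ,Q\rangle\simeq\|\nabla Q\|_0^2,\qquad
|\langle w\cdot\nabla Q,\mathcal LQ\rangle|\le C\|\nabla w\|_{L^\infty}\|\nabla Q\|_0^2\quad(\operatorname{div}w=0).\tag{2.2}
$$
For the second, integrate by parts once. The term with two derivatives on $Q$ is $\int w\cdot\nabla f_e=0$.

**The bulk force.** Let $q_*=s(e_3e_3-\frac13\mathrm{Id})$. Since $2cs^2=bs+3a$, we have $\mathcal J(q_*)=0$ and
$$
\mathcal J(q_*+r)=\mathcal Hr+B(r,r)+c|r|^2r,
$$
where $B$ is symmetric and bilinear, and
$$
\mathcal Hr=\tfrac{bs}3r-b\big(q_*r+rq_*-\tfrac23(q_*:r)\mathrm{Id}\big)+2c(q_*:r)q_* .
$$
The map $\mathcal H$ vanishes on $\mathbb T=\{e_3e+ee_3:e\perp e_3\}$. It equals $bs$ on $\{r:re_3=0\}$ and $\frac s3\sqrt{b^2+24ac}$ on $\mathbb Rq_*$. Thus it is symmetric, has kernel $\mathbb T$, and is positive definite on $\mathbb T^\perp$. We write $r=r^\top+r^\perp$ with $r^\top\in\mathbb T$ and $r^\perp\in\mathbb T^\perp$, and call these the tangential and normal parts.

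The map $\mathcal J$ commutes with conjugation by rotations. Conjugation by $\operatorname{diag}(-1,-1,1)$ fixes $q_*$, and acts as $-1$ on $\mathbb T$ and as $+1$ on $\mathbb T^\perp$. Therefore
$$
B(r,r')^\top=B(r^\perp,r'^\top)+B(r^\top,r'^\perp).\tag{2.3}
$$

**The limit system.** For $|n|=1$,
$$
\begin{aligned}
|\nabla Q_0|^2&=2s^2\big(\operatorname{tr}(\nabla n)^2+|\operatorname{curl}n|^2\big),\\
|\operatorname{div}Q_0|^2&=s^2\big((\operatorname{div}n)^2+|n\times\operatorname{curl}n|^2\big),\\
(Q_0)_{ij,k}(Q_0)_{ik,j}&=s^2\big(\operatorname{tr}(\nabla n)^2+|n\times\operatorname{curl}n|^2\big).
\end{aligned}
$$
So $f_e(\nabla Q_0)=E_F(n,\nabla n)$, as an algebraic identity for $|n|=1$ and $\partial_jn\perp n$. Differentiating it with respect to $\partial_jn$ in the direction $\partial_in$ gives $\sigma^d(\nabla Q_0)=\sigma^E$. Varying $n$ among unit fields gives $s\,\mathcal LQ_0:(ne+en)=-h\cdot e$ for $e\perp n$.

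We also have $d_tQ_0-[\Omega_0,Q_0]=s(n\mathring n+\mathring nn)$ and $Q_0^2=s^2(\frac13nn+\frac19\mathrm{Id})$. Substitution gives $\sigma(Q_0;d_tQ_0,\nabla v_0)=\sigma^L$. Thus $(Q_0,v_0)$ solves the second equation of (QS). Moreover, for $e\perp n$,
$$
\begin{aligned}
&s\big(\eta_0d_t^2Q_0+M(Q_0;d_tQ_0,\nabla v_0)+\mathcal LQ_0\big):(ne+en)\\
&\qquad=e\cdot\big(2s^2\eta_0d_t^2n+\gamma_1\mathring n+\gamma_2D_0n-h\big)=0.
\end{aligned}\tag{2.4}
$$

### 2.2 Regularity and the frame

Let $Z^k$ be the space of $f$ with $\partial_t^i\partial_x^\alpha f\in L^\infty L^2$ whenever $2i+|\alpha|\le k$. The Sobolev product rule gives
$$
H^k\cdot H^j\subset H^j,\qquad Z^k\cdot Z^j\subset Z^j\qquad(0\le j\le k,\ k\ge2).\tag{2.5}
$$
The momentum equation in (EL) expresses $\partial_tv_0$ through spatial derivatives of $n$, $d_tn$ and $v_0$. If $\eta_0=0$, the director equation and $|n|=1$ express $d_tn$ as a polynomial in $n,\nabla n,\nabla^2n,\nabla v_0$. If $\eta_0>0$, they express $d_t^2n$ as a polynomial in these and $d_tn$. Repeated differentiation in time therefore gives
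$$
v_0,\ \nabla n\in Z^\ell,\qquad \partial_tn,\ \eta_0d_t^2n\in Z^{\ell-1}.\tag{2.6}
$$

**Lemma 1.** *There is $O:[0,T]\times\mathbb R^3\to SO(3)$ with $Oe_3=n$, $\nabla O\in Z^\ell$ and $\partial_tO\in Z^{\ell-1}$.*

*Proof.* The Lipschitz map $n(0)$ differs from a constant $n_\infty$ by an $L^6$ function, and $n-n(0)\in C([0,T];H^2)$. So $n\to n_\infty$ as $|x|\to\infty$, uniformly in $t$.

Fix a unit vector $e_\infty\perp n_\infty$. For $|x|\ge R$, with $R$ large, let $e$ be the normalized projection of $e_\infty$ onto $n^\perp$. On the convex set $[0,T]\times\{|x|\le R\}$, the plane bundle $n^\perp$ has a continuous unit section $e'$. The set $[0,T]\times\{|x|=R\}$ is simply connected, so there $e$ is obtained by rotating $e'$ about $n$ through a continuous real angle. Extend this angle continuously to $|x|\le R$ and rotate $e'$ by it. This extends $e$ to a continuous unit field orthogonal to $n$ everywhere, with $e\to e_\infty$ at infinity.

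Choose $\zeta\in e_\infty+C_c^\infty([0,T]\times\mathbb R^3)$ with $|\zeta-e|\le\frac12$. Then $|\zeta\times n|\ge\frac12$. Put $o=\zeta\times n/|\zeta\times n|$, and let $O$ have columns $o$, $n\times o$, $n$. This is a smooth function of $(\zeta,n)$, so the chain rule and (2.6) give its regularity. ∎

Define an orthogonal map $\rho(t,x)$ of $\mathbb S$ by $\rho q=OqO^{-1}$. Then
$$
Q_0=\rho q_*,\qquad\mathcal J(\rho q)=\rho\mathcal J(q),\qquad\mathcal H_n=\rho\mathcal H\rho^{-1},\qquad\mathscr P^{out}\rho r=\rho r^\perp.
$$
Put $\Gamma=\rho^{-1}d_t\rho$ and, for a vector $u$, $\Gamma_u=\rho^{-1}(u\cdot\nabla)\rho$. Since $\partial_in\perp n$,
$$
\Gamma_uq_*=\rho^{-1}(u\cdot\nabla Q_0)\in\mathbb T.\tag{2.7}
$$
Call a coefficient *admissible* if it is a polynomial in the entries of $O$ and in elements of $Z^{\ell-3}$. Multiplication by it is bounded on $Z^j$, and on $H^j$ uniformly in $t$, for $0\le j\le\ell-3$.

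## 3. The system in the moving frame

To any pair $(Q,v)$ attach $U=(r,p,u)$ by
$$
Q=\rho q,\quad q=q_*+r,\qquad \dot Q=\rho(p+\Gamma q),\qquad v=v_0+u.\tag{3.1}
$$
The pair $(Q_0,v_0)$ corresponds to $U=0$. Since $\rho^{-1}\dot\rho=\Gamma+\Gamma_u$, the definition of $p$ is equivalent to
$$
\dot r-p+\Gamma_uq_*+\Gamma_ur=0.\tag{3.2}
$$
Differentiating once more,
$$
\rho^{-1}\ddot Q=\dot p+(\Gamma+\Gamma_u)(p+\Gamma q)+\Gamma(p-\Gamma_uq)+(d_t\Gamma+u\cdot\nabla\Gamma)q.\tag{3.3}
$$

Let $\Psi(U)$ have three components: the left side of (3.2), $\rho^{-1}$ times the left side of the first equation of (QS), and the left side of the second. Express these in terms of $U$ using (3.1) and (3.3). Then (QS) is equivalent to $\Psi(U)=0$. Sorting terms by their degree in $U$ gives
$$
\Psi(U)=\mathcal A_{v_0+u,\eta}U+\mathcal N_\eta(U)+\iota\big(\varepsilon^{-1}\mathcal J(q_*+r)+g_\eta\big),\qquad \iota f:=(0,f,0).\tag{3.4}
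$$
The constant term is
$$
g_\eta=\rho^{-1}\big(\eta\,d_t^2Q_0+M(Q_0;d_tQ_0,\nabla v_0)+\mathcal LQ_0\big).
$$
The third component has no constant term, because $(Q_0,v_0)$ solves the momentum equation. The linear operator and the nonlinear part are
$$
\mathcal A_{w,\eta}U=\begin{pmatrix}(\partial_t+w\cdot\nabla)r-p+\Gamma_uq_*\\ \eta(\partial_t+w\cdot\nabla)p+\hat M(p,\nabla u)+\hat{\mathcal L}r+\lambda_2(U)\\ \partial_tu-\mathbb P\operatorname{div}\big(\hat\sigma(p,\nabla u)+\lambda_3(U)\big)\end{pmatrix},\qquad
\mathcal N_\eta(U)=\begin{pmatrix}N_1\\N_2\\ \mathbb P\operatorname{div}N_3\end{pmatrix},
$$
where $N_1=\Gamma_ur$ and
$$
\hat M(p,A)=\rho^{-1}M(Q_0;\rho p,A),\qquad\hat\sigma(p,A)=\sigma(Q_0;\rho p,A),\qquad\hat{\mathcal L}=\rho^{-1}\mathcal L\rho.
$$

Write $y=(r,\nabla r,u)$ and $z=(p,\nabla u)$. We need only the following about the remaining terms.

> **(S)** $\lambda_2$ and $\lambda_3$ are linear in $(y,\eta p)$. Each of $N_1,\nabla N_1,N_2,N_3$ is a sum of monomials in $(y,z)$ of total degree at least two and of degree at most one in $z$. All coefficients are admissible and affine in $\eta$.

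Indeed, $M$ and $\sigma$ are polynomial in $Q$ and linear in $(\dot Q,\nabla v)$. By (3.1) they are polynomials in $(r,z)$, affine in $z$, and their terms linear in $z$ alone give $\hat M$ and $\hat\sigma$. The terms $\sigma^d$ and $vv$ are quadratic polynomials in $y$. The terms after $\dot p$ in (3.3) are polynomial in $(r,u,p)$, affine in $p$, and are multiplied by $\eta$.

## 4. The linear estimate

For $U=(r,p,u)$ and $F=(F_1,F_2,F_3)$, with divergence-free third components, put
$$
\begin{aligned}
\|r\|_{k,\varepsilon}^2&=\|r\|_{k+1}^2+\varepsilon^{-1}\|r^\perp\|_k^2,&
|U|_k^2&=\|r\|_{k,\varepsilon}^2+\eta\|p\|_k^2+\|u\|_k^2,\\
\mathcal D_k(U)&=\|p\|_k^2+\|u\|_{k+1}^2,&
|F|_{k,*}^2&=\|F_1\|_{k,\varepsilon}^2+\|F_2\|_k^2+\|F_3\|_{k-1}^2.
\end{aligned}
$$
Define spaces $X^k$ and $Y^k$ by
$$
\|U\|_{X^k}^2=\operatorname*{ess\,sup}_{[0,T]}|U|_k^2+\int_0^T\mathcal D_k(U)\,dt,\qquad\|F\|_{Y^k}^2=\int_0^T|F|_{k,*}^2\,dt.
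$$
The $X^k$ norm controls $y$ in $L^\infty H^k$ and $z$ in $L^2H^k$, uniformly in $\varepsilon$ and $\eta$.

Let $\mathbb V$ be either $\mathbb S$ or $\mathbb T$, and let $\Pi$ project the first two components of a triple orthogonally onto $\mathbb V$. In the next statement, $r,p,F_1,F_2$ take values in $\mathbb V$.

**Proposition 2.** *Let $1\le k\le\ell-4$, $0<\varepsilon\le1$ and $0\le\eta\le J$. Let $w$ be divergence free, and suppose that $\omega(t)=\|w(t)\|_{\max(k+1,3)}$ satisfies $\|\omega\|_{L^2(0,T)}\le\Lambda$. In $\mathcal A_{w,\eta}$, allow any $\lambda_2,\lambda_3$ that are linear in $(y,\eta p)$ and satisfy $\|\lambda_i(U)\|_j\le\Lambda|U|_j$ for $0\le j\le k$. Then, for $F\in Y^k$ and $|U^0|_k<\infty$, the problem*
$$
\Pi\mathcal A_{w,\eta}U+\varepsilon^{-1}\iota\mathcal Hr=F,\qquad U(0)=U^0,\tag{4.1}
$$
*has a solution with*
$$
\|U\|_{X^k}\le C\big(|U^0|_k+\|F\|_{Y^k}\big).\tag{4.2}
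$$
*The constant is independent of $\varepsilon$ and $\eta$, and depends on $w,\lambda_2,\lambda_3$ only through $\Lambda$. If $\eta=0$, no initial value is imposed on $p$. If $\eta>0$, the solution is unique in $X^1$.*

*Proof.* Write (4.1) as $\partial_t(r,\eta p,u)=F-\mathcal GU$. Put
$$
K=\hat{\mathcal L}+1+\varepsilon^{-1}\mathcal H,\qquad U^\sharp=(Kr,p,u).
$$
The operator $K$ is symmetric, and $\langle Kr,r\rangle\simeq\|r\|_{0,\varepsilon}^2$ by §2.1. We claim that, at each time, for $U\in H^\infty$ and $0\le j\le k$,
$$
\sum_{|\alpha|\le j}\big\langle\partial^\alpha(F-\mathcal GU),(\partial^\alpha U)^\sharp\big\rangle+\kappa'\mathcal D_j(U)\le C(1+\omega^2)|U|_j^2+C|F|_{j,*}^2+C\mathcal D_{j-1}(U),\tag{4.3}
$$
where $\kappa'>0$ and $\mathcal D_{-1}=0$. The $\lambda$ terms have $|\cdot|_{j,*}$ norm at most $C|U|_j$. In proving (4.3) we may therefore absorb them into $F$ and take $\lambda_2=\lambda_3=0$.

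*Step 1: $j=0$.* The terms of $\langle\mathcal GU,U^\sharp\rangle$ are as follows.

- The viscous terms give at least $\kappa(\|p\|_0^2+\|\nabla u\|_0^2)$, by (2.1).
- The coupling terms give $-\langle p,Kr\rangle+\langle(K-1)r,p\rangle=-\langle r,p\rangle$.
- By (2.7), $|\langle\Gamma_uq_*,Kr\rangle|\le C\|u\|_1\|r\|_1$.
- Since $\operatorname{div}w=0$ and **$\mathcal H$ is constant**, both $\langle w\cdot\nabla p,p\rangle$ and $\langle w\cdot\nabla r,(1+\varepsilon^{-1}\mathcal H)r\rangle$ vanish.
- By (2.2) and $\rho(w\cdot\nabla r)=w\cdot\nabla(\rho r)-(w\cdot\nabla\rho)r$, we have $|\langle w\cdot\nabla r,\hat{\mathcal L}r\rangle|\le C\omega\|r\|_1^2$.

Also $|\langle F,U^\sharp\rangle|\le C|F|_{0,*}\big(|U|_0+\mathcal D_0(U)^{1/2}\big)$. Young's inequality gives (4.3) for $j=0$.

*Step 2: $j\ge1$.* Apply Step 1 to $\partial^\alpha U$ with source $\partial^\alpha F-[\partial^\alpha,\mathcal G]U$. It suffices to show
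$$
\big|[\partial^\alpha,\mathcal G]U\big|_{0,*}\le C(1+\omega)|U|_j+C\|p\|_{j-1}.
$$
The operators $\mathcal H$, $\Pi$ and $\mathbb P$ commute with $\partial^\alpha$. The coefficients of $\hat{\mathcal L},\hat M,\hat\sigma$ and $u\mapsto\Gamma_uq_*$ have bounded spatial derivatives up to order $k+1$. The Leibniz rule gives the following bounds.

- The commutator with $\hat{\mathcal L}$ is at most $C\|r\|_{j+1}$ in $L^2$.
- The commutators with $\hat M$ and $\hat\sigma$ are at most $C(\|p\|_{j-1}+\|u\|_j)$ in $L^2$.
- The commutator with $u\mapsto\Gamma_uq_*$ is $\mathbb T$-valued, and is at most $C\|u\|_j$ in $H^1$.
- By Sobolev's inequality, $\|[\partial^\alpha,w\cdot\nabla]f\|_i\le C\omega\|f\|_{j+i}$ for $i=0,1$. Use this with $i=1$ for $f=r$, and with $i=0$ for $f=\varepsilon^{-1/2}r^\perp$ and $f=\eta p$.

This proves (4.3).

*Step 3: existence and uniqueness.* Suppose first that $\eta>0$. Let $S$ be convolution in $x$ with an even mollifier. The equation
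$$
\partial_t(r,\eta p,u)=S(F-\mathcal GSU),\qquad U(0)=U^0,
$$
is a linear ODE in $H^{k+1}\times H^k\times H^k$ whose operator norm is integrable in time. It therefore has a solution on $[0,T]$. Let
$$
\mathcal E_j=\sum_{|\alpha|\le j}\big(\langle K\partial^\alpha r,\partial^\alpha r\rangle+\eta\|\partial^\alpha p\|_0^2+\|\partial^\alpha u\|_0^2\big)\simeq|U|_j^2.
$$
The map $\mathcal H$ commutes with $S$ and with $\partial_t$. So $\frac12\mathcal E_j'$ equals the sum in (4.3), evaluated at $SU$, plus
$$
\sum_{|\alpha|\le j}\Big(\tfrac12\langle(\partial_t\hat{\mathcal L})\partial^\alpha r,\partial^\alpha r\rangle+\big\langle\partial^\alpha(F-\mathcal GSU)_1,[S,\hat{\mathcal L}]\partial^\alpha r\big\rangle\Big).
$$
We have $\frac12\langle(\partial_t\hat{\mathcal L})f,f\rangle=\langle\mathcal L\rho f,(\partial_t\rho)f\rangle\le C\|f\|_1^2$. By (1.5), $\|[S,\hat{\mathcal L}]f\|_0\le C\|f\|_1$. The extra terms are thus at most
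$$
C\big(|F|_{j,*}+(1+\omega)|U|_j+\|Sp\|_j\big)|U|_j .
$$
Consequently
$$
\mathcal E_j'+\kappa'\mathcal D_j(SU)\le C(1+\omega^2)\mathcal E_j+C|F|_{j,*}^2+C\mathcal D_{j-1}(SU).
$$
Gronwall's inequality and induction on $j$ bound $\sup|U|_k^2+\int\mathcal D_k(SU)$ by $C(|U^0|_k^2+\|F\|_{Y^k}^2)$. As $S$ tends to the identity, $U$ and $SU$ have a common weak limit along a subsequence. By linearity and lower semicontinuity, it satisfies (4.1) and (4.2).

A solution in $X^1$ with $F=0$ has $\partial_tU\in L^2(H^1\times L^2\times L^2)$. The computation for $j=0$ then applies without mollification and gives uniqueness.

If $\eta=0$, solve with a small inertia $\eta'>0$, the same $\lambda_2,\lambda_3$, and $p(0)=0$. The bound (4.2) is uniform in $\eta'$, so a weak limit as $\eta'\to0$ is the required solution. ∎

## 5. The profiles: proof of (a)

Let $\tilde U=(\tilde r,\tilde p,\tilde u)$ be attached to $(\tilde Q,\tilde v)$ by (3.1). It is a polynomial $\sum_{j\ge1}\varepsilon^jU_j$, with $r_j=\rho^{-1}Q_j$ and $u_j=v_j$. By (3.4), the profile equations are
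$$
\mathcal Hr_1=-g_{\eta_0},\tag{5.1}
$$
$$
\mathcal A_{v_0,\eta_0}U_j+\iota\big(\mathcal Hr_{j+1}+jB(r_1,r_j)\big)=G_j\qquad(j=1,2).\tag{5.2}
$$
Here $G_1=-\iota J\rho^{-1}d_t^2Q_0$ if $m=1$, and $G_1=0$ otherwise. The source $G_2$ depends only on $U_1$ and $(n,v_0)$. It collects $u_1\cdot\nabla r_1$, $\eta_0u_1\cdot\nabla p_1$, $c|r_1|^2r_1$, the quadratic part of $\mathcal N_{\eta_0}(U_1)$, and, if $m\in\{1,2\}$, the inertial terms of order $\varepsilon^2$.

By (2.4), $g_{\eta_0}$ is normal, and by (2.6) it lies in $Z^{\ell-1}$. So (5.1) is solvable and determines $r_1^\perp$. Thus, for $j=1$,
$$
r_j^\perp\in Z^{k+2}\ \text{ and }\ G_j\in Z^{k+1}\ \text{ are known, where }k=\ell-4j.\tag{5.3}
$$
Given (5.3), we solve (5.2) in three steps.

1. *The normal part of the first row* gives $p_j^\perp=d_tr_j^\perp-(G_j)_1^\perp\in Z^k$.

2. *The tangential parts of the first two rows, together with the third row,* form a linear system for $(r_j^\top,p_j^\top,u_j)$. Indeed, $\mathcal Hr_{j+1}$ and $\eta_0d_tp_j^\perp$ are normal and drop out. By (2.3), the tangential part of $jB(r_1,r_j)$ is $2B(r_1^\perp,r_j^\top)$, plus the known term $2B(r_1^\top,r_2^\perp)$ when $j=2$.

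   Include $2B(r_1^\perp,\cdot)$ in $\lambda_2$. The system is then (4.1) with $\mathbb V=\mathbb T$, $w=v_0$, $\eta=\eta_0$, and a source in $Z^{k+1}\times Z^k\times Z^{k-1}$. Proposition 2 solves it for arbitrary initial data, with
   $$(r_j,\eta_0p_j,u_j)\in L^\infty(H^{k+1}\times H^k\times H^k).\tag{5.4}$$
   This system expresses $\partial_tr_j^\top$ and $\partial_tu_j$ through spatial derivatives. It does the same for $\partial_tp_j^\top$ if $\eta_0>0$, and for $p_j^\top$ itself if $\eta_0=0$, since $\hat M(p,0)=\mu_1p$. Repeated differentiation in time upgrades (5.4) to
   $$U_j\in Z^{k+1}\times Z^{k-1}\times Z^k.$$

3. *The normal part of the second row* determines $r_{j+1}^\perp\in Z^{k-2}$. Its only time derivative is $\eta_0d_tp_j^\perp$.

After the case $j=1$ we have $r_2^\perp\in Z^{\ell-6}$ and $G_2\in Z^{\ell-7}$, the least regular possible term of $G_2$ being $d_tp_1$. This is (5.3) for $j=2$. That case ends with $r_3=r_3^\perp\in Z^{\ell-10}$.

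The free data are $r_j^\top(0)$, $u_j(0)$ and, if $m=0$, $p_j^\top(0)$. By the first row of (5.2), these correspond to the data listed in (a). This proves (a). ∎

Every family of profiles satisfies (5.1), (5.2) and (5.4), so the regularity just derived holds for every family. In particular, all $r_j,u_j$ lie in $Z^{10}$. Hence $\tilde U$ has coefficients in $Z^8$, and $\Psi(\tilde U)$ is a polynomial in $\varepsilon$ with coefficients in $Z^6$. It is divisible by $\varepsilon^3$, and its first component vanishes by (3.2). Therefore
$$
\|\tilde U\|_{L^\infty H^4}\le C\varepsilon,\qquad\|\Psi(\tilde U)\|_{Y^2}\le C\varepsilon^3.\tag{5.5}
$$

## 6. The remainder: proof of (b)

Now $\eta=\varepsilon^mJ>0$. We seek a solution $U=\tilde U+V$, and from here on $(r,p,u)$ denotes the components of $V$.

### 6.1 Norms and data

By (3.1),
$$
\rho r=\varepsilon^3Q_R,\qquad u=\varepsilon^3v_R,\qquad\rho(p+\Gamma r)=\varepsilon^3\big(\partial_tQ_R+v\cdot\nabla Q_R+v_R\cdot\nabla\tilde Q\big).
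$$
Whenever $\|v\|_2\le C$, the product rule (2.5) therefore gives
$$
|V|_k\simeq\varepsilon^3\,\Xi_k\qquad(k=1,2).\tag{6.1}
$$
By (1.2), $\mathscr P^{out}Q_R(0)$ is $O(\varepsilon)$ in $L^2$ and $O(1)$ in $H^3$. By interpolation it is $O(\varepsilon^{1-k/3})$ in $H^k$. So the initial value $V^0$ satisfies
$$
|V^0|_1\le C\varepsilon^3,\qquad|V^0|_2\le C\varepsilon^{3-1/6}.\tag{6.2}
$$

### 6.2 The equation

Expand
$$
\mathcal J(q_*+\tilde r+r)-\mathcal J(q_*+\tilde r)=\mathcal Hr+\varepsilon\tilde\lambda r+\mathcal R(r),
$$
where $\mathcal R$ contains the terms quadratic and cubic in $r$. By (5.5), the coefficient $\tilde\lambda=\varepsilon^{-1}(\mathcal J'(q_*+\tilde r)-\mathcal H)$ is bounded in $L^\infty H^2$. Hence Proposition 2, with $\mathbb V=\mathbb S$ and $k=1,2$, applies to
$$
\mathcal B_wV:=\mathcal A_{w,\eta}V+\iota\big(\tilde\lambda r+\varepsilon^{-1}\mathcal Hr\big),
$$
uniformly for $w$ bounded in $L^2H^3$.

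Put $\Theta(u,U')=(u\cdot\nabla r',\,\eta\,u\cdot\nabla p',\,0)$. Then $\Psi(\tilde U+V)=0$ reads
$$
\mathcal B_{\tilde v+u}V=-\Psi(\tilde U)-\mathcal F(V),\tag{6.3}
$$
where
$$
\mathcal F(V)=\mathcal N_\eta(\tilde U+V)-\mathcal N_\eta(\tilde U)+\Theta(u,\tilde U)+\varepsilon^{-1}\iota\mathcal R(r).
$$

Let $\mathfrak B=\{V:\|V\|_{X^2}\le\varepsilon^2\}$. We have $\mathcal F(0)=0$, and we claim that
$$
\|\mathcal F(V)-\mathcal F(V')\|_{Y^k}\le C\sqrt\varepsilon\,\|V-V'\|_{X^k}\qquad(V,V'\in\mathfrak B,\ k=1,2).\tag{6.4}
$$
By (S), the differences of $N_1,\nabla N_1,N_2,N_3$ are sums of products. Each product has one factor from $V-V'$, which we place in $H^k$. It has at least one further factor, and all further factors come from $\tilde U+V$ or $\tilde U+V'$. We place these in $H^2$. At most one factor is a component of $z$; we take it in $L^2$ in time, and the rest in $L^\infty$. In these norms each further factor is $O(\varepsilon)$.

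In the difference of $\mathcal R$, the further factors include one that is $O(\varepsilon^2)$. The term $\Theta(u,\tilde U)$ is linear in $u$, with coefficients $O(\varepsilon)$ in $L^\infty H^3$. So (2.5) gives
$$
\|\mathcal F(V)-\mathcal F(V')\|_{L^2(H^{k+1}\times H^k\times H^{k-1})}\le C\varepsilon\|V-V'\|_{X^k}.
$$
The weight in $Y^k$ costs at most $C\varepsilon^{-1/2}$. This proves (6.4).

### 6.3 Existence and the bound

For $V\in\mathfrak B$, let $\Phi V$ be the solution $W$ of
$$
\mathcal B_{\tilde v+u}W=-\Psi(\tilde U)-\mathcal F(V),\qquad W(0)=V^0.
$$
The field $\tilde v+u$ is bounded in $L^2H^3$. By (4.2), (5.5) and (6.4),
$$
\|\Phi V\|_{X^k}\le C\big(|V^0|_k+\varepsilon^3+\sqrt\varepsilon\,\|V\|_{X^k}\big)\qquad(k=1,2).\tag{6.5}
$$
By (6.2), $\Phi$ maps $\mathfrak B$ into itself for small $\varepsilon$.

For $V,V'\in\mathfrak B$, the difference $\Phi V-\Phi V'$ has zero initial value and solves
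$$
\mathcal B_{\tilde v+u}(\Phi V-\Phi V')=\mathcal F(V')-\mathcal F(V)-\Theta(u-u',\Phi V').
$$
By (2.5),
$$
\|\Theta(u-u',\Phi V')\|_{Y^1}\le C\varepsilon^{-1/2}\|u-u'\|_{L^2H^2}\|\Phi V'\|_{X^2}\le C\varepsilon^{3/2}\|V-V'\|_{X^1}.
$$
Hence $\|\Phi V-\Phi V'\|_{X^1}\le C\sqrt\varepsilon\,\|V-V'\|_{X^1}$.

The ball $\mathfrak B$ is complete in the $X^1$ metric, by weak lower semicontinuity of the $X^2$ norm. So for small $\varepsilon$, $\Phi$ has a fixed point $V$. It solves (6.3), and gives a solution of (QS) in the stated class with the given data.

Absorbing the last term of (6.5) and using (6.2),
$$
\|V\|_{X^1}\le C\varepsilon^3,\qquad\|V\|_{X^2}\le C\varepsilon^{3-1/6}.
$$
The equation shows that $V$ is continuous in time with values in $L^2$. The bounds on $|V(t)|_k$ therefore hold for every $t$. By (6.1) they give (1.3), and hence (1.4).

### 6.4 Uniqueness

It remains to prove uniqueness in the whole class, not only in $\mathfrak B$. Fix $\varepsilon$; constants may now depend on it and on the solutions.

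Let $(Q,v)$ and $(Q',v')$ be two solutions with the same data. Let $P,P'\in L^\infty H^2$ be the material derivatives of $Q,Q'$, and denote differences by bars. Then
$$
\begin{aligned}
(\partial_t+v\cdot\nabla)\bar Q-\bar P&=f_1,\\
\eta(\partial_t+v\cdot\nabla)\bar P+M(Q;\bar P,\nabla\bar v)+\mathcal L\bar Q&=f_2,\\
\partial_t\bar v-\mathbb P\operatorname{div}\sigma(Q;\bar P,\nabla\bar v)&=\mathbb P\operatorname{div}f_3 .
\end{aligned}
$$
Here $f_1=-\bar v\cdot\nabla Q'$. Since $Q,\nabla Q,P,v$ and their primed versions are bounded,
$$
|f_2|\le C|\bar v||\nabla P'|+C(1+|\nabla v'|)|\bar Q|,\qquad|f_3|\le C(1+|\nabla v'|)|\bar Q|+C|\nabla\bar Q|+C|\bar v|.
$$
Let $\mathcal E=\langle(\mathcal L+1)\bar Q,\bar Q\rangle+\eta\|\bar P\|_0^2+\|\bar v\|_0^2$. From $H^1\cdot H^1\subset L^2$ we get
$$
\|f_1\|_1+\|f_2\|_0\le C(\mathcal E^{1/2}+\|\nabla\bar v\|_0),\qquad\|f_3\|_0\le C\mathcal E^{1/2}.
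$$
Pair the three equations with $(\mathcal L+1)\bar Q$, $\bar P$ and $\bar v$. By (2.1) and (2.2),
$$
\tfrac12\mathcal E'+\kappa\|\nabla\bar v\|_0^2\le C(1+\|v\|_3)\mathcal E+C\mathcal E^{1/2}\|\nabla\bar v\|_0 .
$$
Since $\mathcal E(0)=0$, the inequalities of Young and Gronwall give $\mathcal E\equiv0$. The theorem is proved. ∎

**Remark.** The proof also covers the case $m=0$, $\mu_1=\mu_2=0$ mentioned in [1], with $\nu=\beta_4$. Then (2.1) holds without the term $\|P\|_0^2$. That term is not needed when $\eta=J$, because $\|p\|_j\le C|U|_j$.
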